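\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Stanley partition function without the triple product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P81, 11P82; Secondary 05A17, 05A20}
\keywords{Stanley's partition function, even/odd dissection, Euler's series, partition inequalities}

\begin{abstract}
Let $p_0(n)$ count the partitions of $n$ that have as many odd parts as their conjugates, modulo $4$, and let $p_2(n)$ count the others. Berkovich and Garvan dissected Stanley's product for $p_0(n)-p_2(n)$ into two products, determined the sign of every coefficient, and proved that
\[
|p_0(2n)-p_2(2n)|>|p_0(2n+1)-p_2(2n+1)|,\qquad n\ge1.
\]
They used Jacobi's triple product identity, followed by either the G\"ollnitz--Gordon theorem or an injection between sets of partitions. We give short proofs that use none of these. The signs and the inequality appear term by term when Euler's series for distinct odd parts is summed two terms at a time. The dissection follows from one functional equation and one special value.
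\end{abstract}

\maketitle

\section{Introduction}

For a partition $\pi$, write $\mathcal O(\pi)$ for its number of odd parts and $\pi'$ for its conjugate. The difference $\mathcal O(\pi)-\mathcal O(\pi')$ is always even. Among the $p(n)$ partitions of $n$, let $p_0(n)$ and $p_2(n)$ count those for which it is $0$ and $2$ modulo $4$, respectively. As usual, $|q|<1$ and, for $0\le L\le\infty$,
\[
(a;q)_L=\prod_{0\le j<L}(1-aq^j),\qquad
(a_1,\dots,a_r;q)_L=\prod_{k=1}^r(a_k;q)_L,\qquad E(q)=(q;q)_\infty.
\]
For power series, $A\succeq B$ means that $A-B$ has no negative coefficient.

R.~Stanley \cite{St} found the generating function
\begin{equation}\label{stanley}
S(q):=\sum_{n\ge0}\bigl(p_0(n)-p_2(n)\bigr)q^n
=\frac{(-q;q^2)_\infty}{(q^4,-q^2,-q^2;q^4)_\infty}.
\end{equation}
G.~Andrews \cite{An} and A.~Sills \cite{Si} gave further proofs, and W.~Chen, K.~Ji and A.~Zhu \cite{CJZ} interpreted the coefficients in terms of even hooks. With the circle method, H.~Swisher \cite{Sw} showed that $p_0(n)/p(n)\to\frac12$ and found the sign of $p_0(n)-p_2(n)$ for large $n$.

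Throughout we put $x=-q^2$. Then \eqref{stanley} reads
\begin{equation}\label{S}
S(q)=\frac{(-q;q^2)_\infty}{E(x)\,(x;x^2)_\infty}.
\end{equation}
Define $F_0$, $F_1$ and the integers $c_n$ by
\begin{equation}\label{F}
S(q)=F_0(x)+qF_1(x),\qquad F_i(x)=\sum_{n\ge0}c_{2n+i}\,x^n,
\end{equation}
so that $c_{2n+i}=(-1)^n\bigl(p_0(2n+i)-p_2(2n+i)\bigr)$ for $i=0,1$. The following theorem collects the main results of A.~Berkovich and F.~Garvan \cite{BG}. Part (a) is their Dissection Theorem.

\begin{theorem}[Berkovich--Garvan]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] For $i=0,1$,
\[
F_i(x)=\frac1{E(x)\,(x^{1+2i},x^2,x^4,x^6,x^{7-2i};x^8)_\infty}.
\]
\item[(b)] For every $n\ge0$ we have $p_0(n)>\frac12p(n)$ if $n\equiv0,1\pmod4$, and $p_0(n)<\frac12p(n)$ if $n\equiv2,3\pmod4$.
\item[(c)] For every $n\ge1$,
\[
|p_0(2n)-p_2(2n)|>|p_0(2n+1)-p_2(2n+1)|.
\]
\end{enumerate}
\end{theorem}

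In \cite{BG}, part (a) takes three applications of Jacobi's triple product identity, and (b) follows from it. Part (c) then requires a comparison of the two products in (a). This is done once by quoting the G\"ollnitz--Gordon theorem and once by an injection with three cases. K.~Kadell \cite{K} had earlier found an injection for the Rogers--Ramanujan products, and W.~Bridges \cite{Br} later extended the one in \cite{BG}.

Our main observation is that this comparison is unnecessary. Parts (b) and (c) can be read off from the following expansion, whose proof does not use (a).

\begin{theorem}\label{series}
We have
\begin{equation}\label{pair}
S(q)=\sum_{k\ge0}\bigl(1+x^{2k+1}+qx^{2k}\bigr)U_k(x),
\end{equation}
where
\begin{equation}\label{U}
U_k(x)=\frac{x^{2k^2}}{E(x)\,(x^2;x^2)_k\,(x^2;x^4)_{k+1}\,(x^{2k+3};x^2)_\infty}.
\end{equation}
Consequently,
\begin{equation}\label{bounds}
c_{2n+1}\ge p(n)\quad(n\ge0),\qquad c_{2n}-c_{2n+1}\ge p(n-1)\quad(n\ge1).
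\end{equation}
\end{theorem}

We prove (a) in Section 2, and Theorem \ref{series} together with (b) and (c) in Section 3. These two sections are independent of each other. The only partition theorem they quote is \eqref{stanley}, which is also the starting point of \cite{BG}. The last two sections are supplements and are not needed for Theorem \ref{main}. Section 4 recovers Swisher's limit without an asymptotic formula for $p(n)$, and Section 5 shortens the proof of the finite partition inequality in \cite{BG}.

\section{Proof of the Dissection Theorem}

For $0<|t|<1$ and $z\ne0$ let
\[
\theta(z;t)=(-z,-t/z;t)_\infty,\qquad
R(z)=\theta(tz^2;t^4)+z\,\theta(t^3z^2;t^4).
\]
Comparing factors gives $\theta(z;t)=z\,\theta(tz;t)$. The same relation with base $t^4$ gives
\[
zR(tz)=z\,\theta(t^3z^2;t^4)+tz^2\,\theta(t^5z^2;t^4)=R(z).
\]
If a Laurent series $g(z)=\sum g_nz^n$ satisfies $g(z)=zg(tz)$, then $g_{n+1}=t^ng_n$ for all $n$, so $g_0$ determines $g$. Hence $R(z)=C\,\theta(z;t)$ with $C$ independent of $z$.

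Choose $z$ with $z^2=-t$. The second term of $R(z)$ vanishes, the first is $(t^2;t^4)_\infty^2$, and $\theta(z;t)=(-z,z;t)_\infty=(-t;t^2)_\infty$. Thus
\[
C=\frac{(t^2;t^4)_\infty^2}{(-t;t^2)_\infty}
=(t;t^2)_\infty(t^2;t^4)_\infty=(t,t^2,t^3;t^4)_\infty.
\]
At $z=q$ and $t=q^4=x^2$, the identity $\theta=R/C$ becomes
\begin{equation}\label{split}
(-q;q^2)_\infty=\frac{(x^3,x^5;x^8)_\infty+q\,(x,x^7;x^8)_\infty}{(x^2,x^4,x^6;x^8)_\infty}.
\end{equation}
Insert this in \eqref{S} and use $(x;x^2)_\infty=(x,x^3,x^5,x^7;x^8)_\infty$. This proves Theorem \ref{main}(a). \qed

\medskip
The functional equation and the choice $z^2=-t$ are borrowed from a classical proof of the triple product identity; see \cite[Ch.~14]{Ap}. That proof goes on to evaluate the constant term of $\theta$ by iteration and a limit, which we do not need. For a reader who grants the triple product, the proof of (a) in \cite{BG} is about as short as ours. The saving in this section is that no such identity has to be proved first.

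\section{Proof of Theorem \ref{series} and of the inequalities}

Subtracting $1,3,\dots,2j-1$ from $j$ distinct odd parts, listed in increasing order, leaves a partition into at most $j$ even parts. This gives Euler's series
\[
(-q;q^2)_\infty=\sum_{j\ge0}\frac{q^{j^2}}{(q^2;q^2)_j}.
\]
Now $(q^2;q^2)_{2k+1}=(x^2;x^2)_k(-x;x^2)_{k+1}$, and the last factor of $(q^2;q^2)_{2k+1}$ is $1+x^{2k+1}$. Adding the terms $j=2k$ and $j=2k+1$, we therefore get
\begin{equation}\label{euler}
(-q;q^2)_\infty=\sum_{k\ge0}
\frac{x^{2k^2}\bigl(1+x^{2k+1}+qx^{2k}\bigr)}{(x^2;x^2)_k\,(-x;x^2)_{k+1}}.
\end{equation}
Divide by $E(x)(x;x^2)_\infty$, as in \eqref{S}. Each factor $1+x^{2j+1}$ in the denominator combines with a factor $1-x^{2j+1}$:
\[
(-x;x^2)_{k+1}(x;x^2)_\infty=(x^2;x^4)_{k+1}(x^{2k+3};x^2)_\infty.
\]
The result is \eqref{pair}.

It is clear from \eqref{U} that $U_k\succeq0$ and $U_0\succeq1/E(x)$. Also $(1-x^{2k})U_k\succeq0$, because $1-x^{2k}$ is zero for $k=0$ and cancels a factor of $(x^2;x^2)_k$ for $k\ge1$. So \eqref{F} and \eqref{pair} give
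\begin{align*}
F_1&=\sum_{k\ge0}x^{2k}U_k\succeq\frac1{E(x)},\\
F_0-F_1&=\sum_{k\ge0}x^{2k+1}U_k+\sum_{k\ge0}(1-x^{2k})U_k\succeq\frac{x}{E(x)}.
\end{align*}
These are the inequalities \eqref{bounds}. Together with $c_0=1$ they show that every $c_n$ is positive, which is Theorem \ref{main}(b). Hence $c_n=|p_0(n)-p_2(n)|$, and the second inequality in \eqref{bounds} gives Theorem \ref{main}(c). \qed

\medskip
K.~Alladi \cite{Al} used even/odd splittings of classical series to prove the G\"ollnitz--Gordon identities. Up to the sign of $x$, the two halves of \eqref{euler} are the series in identities (38) and (39) of L.~Slater \cite{Sl}, whose evaluations we have not used. Cancelling $1-x^{2k}$ is the familiar way to compare the two Rogers--Ramanujan series; see, for example, \cite[\S1]{M}.

\section{A further observation}

The proof of Swisher's limit in \cite{BG} combines an explicit exponential bound for $c_n$ with the Hardy--Ramanujan formula. We do not reprove that bound or the asymptotic formula for $c_n$ given there. The limit itself follows by comparing $c_n$ directly with $p(n)$, through an analogue of the recurrence $np(n)=\sum_j\sigma(j)p(n-j)$ used by P.~Erd\H os \cite{Er}.

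\begin{corollary}[Swisher]
$\displaystyle\lim_{n\to\infty}p_0(n)/p(n)=\tfrac12$.
\end{corollary}

\begin{proof}
Fix $i\in\{0,1\}$, and put $a=3-2i$, $b_n=c_{2n+i}$ and $y=q^2$. Since
\[
\frac1{E(q)}=\frac{(-q;q^2)_\infty}{E(y)\,(y;y^2)_\infty},
\]
equation \eqref{split} and Theorem \ref{main}(a) give
\[
\sum_{n\ge0}p(2n+i)y^n=F_i(y)K(y),\qquad
K(y)=\sum_{j\ge0}K_jy^j:=\frac{(-y^a,-y^{8-a};y^8)_\infty}{(y^a,y^{8-a};y^8)_\infty}.
\]
We have $K(y)\succeq1/\bigl((1-y^a)(1-y^{8-a})(1-y^{8+a})\bigr)$. The three exponents are pairwise coprime, so this rational function has a triple pole at $1$ and its other poles are simple. By partial fractions there are $\delta,J>0$ with $K_j\ge\delta j^2$ for all $j\ge J$.

By Theorem \ref{main}(a), $F_i(y)=\prod_{d\ge1}(1-y^d)^{-e_d}$ with $e_d\in\{1,2\}$. In particular $(1-y)F_i(y)\succeq0$, so $b_n$ is nondecreasing. Logarithmic differentiation now yields
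\[
nb_n=\sum_{j=1}^n\Bigl(\sum_{d\mid j}de_d\Bigr)b_{n-j}
\le2\sum_{j=1}^nj^2b_{n-j}
\le2J^3b_n+\frac2\delta\,p(2n+i).
\]
Thus $|2p_0(n)-p(n)|=c_n=O(p(n)/n)$.
\end{proof}

\section{The finite partition inequality}

The second proof of Theorem \ref{main}(c) in \cite{BG} rests on the case $(r,s)=(3,5)$ of the next result \cite[Theorems 5.1 and 5.3]{BG}, which is of independent interest. The map in our proof is that of Berkovich and Garvan for $L=1$, in the form given by Bridges \cite{Br} to allow $\gcd(r,s)>1$. We shorten only the passage to general $L$ and the proof of strictness, which in \cite{BG} checks $24$ exceptional values of $n$. A double sum of the same kind appears in \cite{M}.

\begin{theorem}[Berkovich--Garvan]
Let $L\ge1$, $1<r\le s$ and $m=r+s$, and put
\[
\Delta_L=\frac1{(q,q^{m-1};q^m)_L}-\frac1{(q^r,q^s;q^m)_L}.
\]
Then $\Delta_L\succeq0$ if and only if $r\nmid s$. For $(r,s)=(3,5)$, the coefficient of $q^n$ in $\Delta_L$ is positive whenever $n\ne0,3,5,6$.
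\end{theorem}

\begin{proof}
If $r\mid s$, the coefficient of $q^s$ is $1$ in the first product and at least $2$ in the second. So assume $r\nmid s$.

Write $1/(z;q^m)_L=\sum_{k\ge0}h_kz^k$. The factor $1/(1-z)$ shows that $1=h_0\preceq h_1\preceq h_2\preceq\cdots$, and
\begin{equation}\label{double}
\Delta_L=\sum_{u,v\ge0}q^{u+(m-1)v}h_uh_v-\sum_{i,j\ge0}q^{ri+sj}h_ih_j.
\end{equation}
Given $(i,j)$, put $d=|i-j|$ and $u=v+N$, where
\[
(v,N)=\begin{cases}
(j,\ rd)&\text{if } i\ge j,\\
(i,\ sd)&\text{if } i<j\text{ and } r\nmid sd,\\
(i+1,\ sd-m)&\text{if } i<j\text{ and } r\mid sd.
\end{cases}
\]
Then $u+(m-1)v=ri+sj$. In the three cases $N$ is, respectively, divisible by $r$, divisible by $s$ but not by $r$, and divisible by neither. So $(u,v)$ determines the case, and then $(i,j)$.

Moreover $v\ge\min(i,j)$ and $u\ge\max(i,j)$. This is clear in the first two cases, and in the third $d\ge2$, so that $N\ge(s-r)(d-1)\ge d-1$. Hence $h_uh_v\succeq h_ih_j$. Discarding the matched terms of \eqref{double} leaves
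\[
\Delta_L\succeq\sum_{(u,v)\text{ unmatched}}q^{u+(m-1)v}=\Delta_1\succeq0.
\]

For $(r,s)=(3,5)$ the coefficient of $q^n$ in $\Delta_1$ is $\lfloor n/7\rfloor+1-\rho(n)$, where $\rho(n)$ counts the solutions of $3i+5j=n$. The possible values of $5j$ lie in $[0,n]$ and are congruent modulo $15$, so $\rho(n)\le\lfloor n/15\rfloor+1$. The coefficient is therefore positive for $n\ge7$. It is also positive for $n=1,2,4$, where $\rho(n)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} K. Alladi, \emph{Some new observations on the G\"ollnitz--Gordon and Rogers--Ramanujan identities}, Trans. Amer. Math. Soc. \textbf{347} (1995), 897--914.

\bibitem{An} G. E. Andrews, \emph{On a partition function of Richard Stanley}, Electron. J. Combin. \textbf{11}(2) (2004), R1.

\bibitem{Ap} T. M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, New York, 1976.

\bibitem{BG} A. Berkovich and F. G. Garvan, \emph{Dissecting the Stanley partition function}, J. Combin. Theory Ser. A \textbf{112} (2005), 277--291; arXiv:math/0409480.

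\bibitem{Br} W. Bridges, \emph{Partition inequalities and applications to sum-product conjectures of Kanade--Russell}, arXiv:1903.07587.

\bibitem{CJZ} W. Y. C. Chen, K. Q. Ji and A. J. W. Zhu, \emph{On Stanley's partition function}, Electron. J. Combin. \textbf{17} (2010), N31.

\bibitem{Er} P. Erd\H os, \emph{On an elementary proof of some asymptotic formulas in the theory of partitions}, Ann. of Math. (2) \textbf{43} (1942), 437--450.

\bibitem{K} K. W. J. Kadell, \emph{An injection for the Ehrenpreis Rogers--Ramanujan problem}, J. Combin. Theory Ser. A \textbf{86} (1999), 390--394.

\bibitem{M} J. Mc Laughlin, \emph{Refinements of some partition inequalities}, Integers \textbf{16} (2016), A66.

\bibitem{Si} A. V. Sills, \emph{A combinatorial proof of a partition identity of Andrews and Stanley}, Int. J. Math. Math. Sci. \textbf{2004}, no.~47, 2495--2501.

\bibitem{Sl} L. J. Slater, \emph{Further identities of the Rogers--Ramanujan type}, Proc. London Math. Soc. (2) \textbf{54} (1952), 147--167.

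\bibitem{St} R. P. Stanley, \emph{Some remarks on sign-balanced and maj-balanced posets}, Adv. in Appl. Math. \textbf{34} (2005), 880--902.

\bibitem{Sw} H. Swisher, \emph{The Andrews--Stanley partition function and $p(n)$}, preprint, 2004.

\end{thebibliography}

\end{document}
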